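# Genuine entanglement of three cavity fields via dressed three-level atoms: exact threshold and optimal scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we determine when, and how strongly, three cavity fields resonant with dressed Λ atoms are genuinely entangled. The linear theory is solved with the atomic noise included. It yields a necessary and sufficient condition in closed form for arbitrary couplings and detection losses. With suitable unequal couplings, the van Loock–Furusawa variance sum falls below $193/C$, where $C$ is the collective cooperativity. We then prove, without linearization, that no driven system of independently decaying atoms can bring this sum below $4/(1+C)$. The scheme therefore has the best possible scaling, and each field shares $\log_2C+O(1)$ distillable ebits with the other two. A cascade variant comes asymptotically within a factor of two of the limit.

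## I. Introduction

Coherently driven atoms correlate the photons that they scatter, and many sources of nonclassical light rest on this effect [1]. Two-mode squeezing and entanglement have been predicted for resonant wave mixing [2], cascade correlated-emission lasers [3], atomic clouds acting as parametric amplifiers [4] and engineered atomic reservoirs [5].

Quantum networks need more than two entangled fields. Sun and Hu obtained three from two ensembles of driven two-level atoms [6]. Liang, Hu and He engineered a multimode squeeze operator decoupled from the atoms and predicted that perfect output squeezing can be approached [7]. Zou proposed a simple resonant arrangement in which three cavity modes are tuned to the sidebands of one ensemble of dressed Λ atoms [8]. Steady-state tripartite entanglement was inferred there because a variance sum $S_{123}$ of van Loock and Furusawa [9] drops below 4 at selected parameters.

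That inference has two gaps. First, the Langevin equations of Ref. [8] omit the atomic noise. Second, $S_{123}<4$ excludes separability across one cut only. A state is *genuinely* entangled when it is not a mixture of states that are each separable across some cut, and this test certifies that only for $S_{123}<2$ [10]. For Gaussian states a sharper tool is now available. Following a conjecture in Ref. [11], Yang *et al.* [12] and Shchukin and van Loock [13] proved that a Gaussian state is genuinely entangled if and only if it is entangled across every cut.

Here we close both gaps and find how far the scheme can be pushed. We obtain the exact threshold for genuine entanglement at line center (Result 1). We give explicit stable couplings for which $S_{123}$ decreases as $1/C$ (Result 2). Finally we show that no level scheme and no driving can improve on this law (Result 3).

Compared with the sufficient tests of Refs. [6,8], Result 1 is also necessary. The theorem of Refs. [12,13] is one of its ingredients, but that theorem does not quantify the entanglement. Output entanglement that grows logarithmically with cooperativity is known for two fields in optomechanics [14,15], and we borrow from that work the idea of nearly balancing gain against absorption. Cooperativity limits are known for quantum memories [16] and spin squeezing [17], and loss limits are known for linear optical devices [18,19]. Result 3 holds for nonlinear emitters of any number, and it shows that the perfect squeezing approached in Refs. [4,7] requires $C\to\infty$. We know of no earlier exact threshold for this system, and of no matching upper and lower bounds for tripartite light from atoms.

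Section II sets up the field equations. Section III derives the output correlations and the three results, and Sec. IV concludes. The algebra is collected in the appendices.

## II. Model and equations

We take the system of Ref. [8] and allow unequal couplings. Each of $N$ atoms decays independently from $|3\rangle$ to $|1\rangle$ and to $|2\rangle$, at rate $\gamma$ on each transition. Each cavity mode leaks through one mirror at rate $\kappa$. With $\hbar=1$ and $\sigma_{jk}=|j\rangle\langle k|$,

$$
H=\sum_j\delta_ja_j^\dagger a_j+\sum_{\rm atoms}\Big\{-\Delta(\sigma_{11}-\sigma_{22})+\big[\Omega(\sigma_{31}+\sigma_{32})+i(g_1a_1+g_2a_2)\sigma_{31}+ig_3a_3\sigma_{32}+{\rm H.c.}\big]\Big\}. \tag{1}
$$

The cooperativities are

$$
C_j=\frac{4g_j^2N}{\kappa\gamma},\qquad C=\max(C_1+C_2,\;C_3), \tag{2}
$$

so $C$ is the largest total cooperativity on one transition. We choose the unit of time so that $\gamma=2$.

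Let $d=\sqrt{\Delta^2+2\Omega^2}$, $s=-\Delta/d$ and $c=\sqrt2\,\Omega/d$. The dressed states, with energies $0$ and $\pm d$, are

$$
|0\rangle=\tfrac{c}{\sqrt2}(|2\rangle-|1\rangle)+s|3\rangle,\qquad
|\pm\rangle=\tfrac{1\pm s}{2}|1\rangle+\tfrac{1\mp s}{2}|2\rangle\pm\tfrac{c}{\sqrt2}|3\rangle. \tag{3}
$$

We set $\delta_1=-\delta_2=-\delta_3=d$, take $d$ much larger than the decay rates and collective couplings, and keep only resonant terms. Define

$$
z=(a_1,a_2^\dagger,a_3^\dagger)^T,\qquad \eta={\rm diag}(1,-1,-1),\qquad y_\pm=\frac1{\sqrt{2N}}\sum_{\rm atoms}(\sigma_{0+}\pm\sigma_{-0}).
$$

With $y=(y_+,y_-)^T$, the interaction becomes $i\sqrt{\kappa/2}\,(y^\dagger M^T\eta z-z^\dagger\eta My)$, as shown in Appendix A. The $j$th row of $M$ is $h_jm_j$, where $h_j=\sqrt{C_j/8}$ and

$$
m_1=-(1-s)(1,\,1+2s),\quad m_2=(1+s)(1,\,2s-1),\quad m_3=(1-s)(-1,\,1+2s). \tag{4}
$$

Like Ref. [8] we use linear theory, which is the leading order for $N\to\infty$ at fixed $C_j$. The commutators $[y_a,y_b^\dagger]$ are replaced by their stationary means $J_{ab}$, and the collective noise is Gaussian. The equations of motion are

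$$
\begin{aligned}
\dot z&=-\tfrac\kappa2z-\sqrt{\kappa/2}\,My+\sqrt\kappa\,z^{in},\\
\dot y&=-\Gamma y+\sqrt{\kappa/2}\,JM^T\eta z+f .
\end{aligned} \tag{5}
$$

The inputs are in vacuum. The atomic forces obey $\langle f_a(t)f_b^\dagger(t')\rangle=D^>_{ab}\delta(t-t')$, $\langle f_b^\dagger(t')f_a(t)\rangle=D^<_{ab}\delta(t-t')$ and $\langle f_af_b\rangle=0$. Appendix A gives

$$
\Gamma={\rm diag}(\Gamma_+,\Gamma_-),\qquad
J=\frac WZ\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
D^{\gtrless}=\frac1Z\begin{pmatrix}P\Gamma_+&\pm W\bar\Gamma\\ \pm W\bar\Gamma&P\Gamma_-\end{pmatrix}, \tag{6}
$$

where

$$
\begin{gathered}
\Gamma_+=1+s^2,\qquad \Gamma_-=1+3s^2-2s^4,\qquad \bar\Gamma=\tfrac12(\Gamma_++\Gamma_-),\\
W=1-3s^2,\qquad P=1-s^2+2s^4,\qquad Z=1+3s^4 .
\end{gathered}
$$

We write $Q=M^T\eta M$. Appendix A also shows that Eq. (5) is stable for every $\kappa$ if

$$
W>0,\qquad Q_{++}<0,\qquad Q_{--}<0,\qquad Q_{+-}>0,\qquad \det Q\le0. \tag{7}
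$$

This holds for equal couplings of any strength when $|s|<1/2$.

## III. Correlation spectra

We study the outputs $z^{out}=\sqrt\kappa z-z^{in}$ at zero analyzing frequency. Each beam then contributes one normalized narrowband mode centered on its cavity resonance. For a stable system, Eq. (5) gives

$$
z^{out}=z^{in}-\sqrt2My,\qquad (\Gamma+JQ)\,y=\sqrt2JM^T\eta z^{in}+f. \tag{8}
$$

The following parametrization avoids inverting $\Gamma+JQ$. For $u\in\mathbb R^3$, define $\zeta$, $x$ and $\tilde x$ by

$$
\Gamma^T\zeta=M^Tu,\qquad x=u+\eta MJ^T\zeta,\qquad \tilde x=u-\eta MJ^T\zeta. \tag{9}
$$

Then $M^Tx=(\Gamma+JQ)^T\zeta$. Stability makes $\Gamma+JQ$ invertible, so every $x\in\mathbb R^3$ arises from exactly one $u$. Substituting into Eq. (8), we find

$$
O_x\equiv x^Tz^{out}=\tilde x^Tz^{in}-\sqrt2\,\zeta^Tf. \tag{10}
$$

Let $X_j=a_j+a_j^\dagger$ and $Y_j=-i(a_j-a_j^\dagger)$ be the quadratures of the output modes, and let $V$ denote a variance. The symmetrically and normally ordered moments of $O_x$ give

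$$
S(x)\equiv V\Big[\sum_jx_jX_j\Big]+V\Big[\sum_j\eta_{jj}x_jY_j\Big]=2|\tilde x|^2+4\zeta^T(D^>+D^<)\zeta, \tag{11}
$$

$$
K(x)\equiv\langle O_xO_x^\dagger\rangle-x_1^2=2\zeta^TD^>\zeta-4u_1(MJ^T\zeta)_1. \tag{12}
$$

The sum considered in Ref. [8] is $S_{123}=S(1,1/\sqrt2,1/\sqrt2)$.

For a product state across the cut that isolates mode $j$, the uncertainty relations on the two sides give $S_{123}\ge4x_j^2$. This bound is 4 for $j=1$ and 2 for $j=2,3$. Variances are concave in the state, so $S_{123}<2$ certifies genuine entanglement [10]. The condition $S_{123}<4$ does not: a weakly squeezed pair of modes 1 and 2 satisfies it with mode 3 in vacuum.

### A. Threshold for genuine entanglement

The output state is Gaussian, and all of its second moments are contained in the real quadratic form $K$. The uncertainty relation for its covariance matrix reads

$$
K(x)+\tfrac12|x|^2\pm\tfrac12x^T\eta x\ge0\quad\text{for all }x. \tag{13}
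$$

The partial transpose on mode $j$ is positive exactly when Eq. (13) also holds with the sign of $\eta_{jj}$ reversed. For a Gaussian state with a single mode on one side, this is equivalent to separability [20].

Suppose beam $j$ is detected with efficiency $\tau_j\in(0,1]$. This replaces $x_j$ by $\sqrt{\tau_j}x_j$ inside $K$. For each cut, one of the two transposed inequalities already follows from Eq. (13). After rescaling $x$, the other one gives

$$
\begin{aligned}
1|23\text{ is separable}&\iff K(x)\ge0\ \text{ for all }x,\\
2|13\text{ is separable}&\iff K(x)+x_3^2/\tau_3\ge0\ \text{ for all }x,\\
3|12\text{ is separable}&\iff K(x)+x_2^2/\tau_2\ge0\ \text{ for all }x.
\end{aligned} \tag{14}
$$

Appendix B reduces each of the last two conditions to the sign of a $2\times2$ determinant. Define

$$
\vartheta_2=\frac{W^2(1+s)^2}{4Z}C_2,\qquad \vartheta_3=\frac{W^2(1-s)^2}{4Z}C_3 .
$$

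Then $K+x_k^2/\tau_k$ takes a negative value exactly when $G_k>0$, where

$$
\begin{aligned}
G_2&=\vartheta_2^2+\big[2(1+2s)(W\bar\Gamma-sR)+\tau_2B\big]\vartheta_2+(1+2s)\Gamma_+\Gamma_-\big[WP-(1+2s)s^2\Gamma_+^2\big],\\
G_3&=(1+2s)^2\vartheta_3^2+\big[2s(1+2s)R-(1-\tau_3)B\big]\vartheta_3-s^2U,
\end{aligned} \tag{15}
$$

$$
\begin{aligned}
R&=1+s^2-3s^4+9s^6-4s^8,\\
U&=3+9s^2-2s^4-50s^6+23s^8+s^{10},\\
B&=4s^2(1+s)^2(2-s+5s^2-5s^3+3s^4+4s^5-4s^6).
\end{aligned} \tag{16}
$$

If either of the last two conditions in Eq. (14) fails, so does the first. The theorem of Refs. [12,13] now gives our first result.

**Result 1.** *Let $0<|s|<1$, let all $C_j$ and $\tau_j$ be positive, and let Eq. (5) be stable. The three output modes are genuinely entangled if and only if $G_2>0$ and $G_3>0$.*

The condition involves neither $C_1$ nor $\tau_1$. At a given detuning, whether field 2 is entangled with the other two is decided by the coupling and efficiency of field 3, and vice versa.

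For $|\Delta|\le\Omega/2$, that is $|s|\le1/3$, we have

$$
WP>\tfrac12,\qquad (1+2s)s^2\Gamma_+^2<\tfrac14,\qquad W\bar\Gamma\ge\tfrac23>|s|R,\qquad U>0,\qquad B>0 .
$$

Hence $G_2>0$ automatically, and $G_3$ has exactly one positive root. For $\tau_3=1$, the fields are genuinely entangled precisely when

$$
C_3>C^*=\frac{4Z\left(|s|\sqrt{R^2+U}-sR\right)}{W^2(1-s)^2(1+2s)}. \tag{17}
$$

At or below $C^*$, field 2 is separable from the other two. The root stays finite as $\tau_3\to0$, so above a finite cooperativity genuine entanglement survives at every nonzero efficiency.

For the ratios $\Delta/\Omega=5/35$ and $10/35$ used in Ref. [8], Eq. (17) gives $C^*\approx1.3$ and $3.7$. At the second ratio, $C_3>5.7$ suffices at all efficiencies. The parameters of Ref. [8] correspond to $C_j=400$, so the conclusion drawn there is correct at these two points.

### B. Strength of the entanglement

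Equation (11) suggests how to obtain strong correlations. The atomic term is of order $|\zeta|^2$, which can be made of order $1/C$. The couplings must then be balanced so that the vacuum term $|\tilde x|^2$ is equally small.

Take $\Delta=-\Omega/2$, so that $s=1/3$. For a parameter $L\ge200$, choose

$$
\begin{gathered}
C_1=\tfrac29L,\qquad C_2=\tfrac{25}{36}L(1-\epsilon_2)^2,\qquad C_3=L(1-\epsilon_3)^2,\\
\epsilon_2=\sqrt{\frac{2002}{45L}},\qquad \epsilon_3=\sqrt{\frac{994}{27L}}.
\end{gathered} \tag{18}
$$

Appendix C verifies that these couplings satisfy the stability condition (7). It also verifies that for $x=(1,1/\sqrt2,1/\sqrt2)$, Eq. (9) is solved exactly by

$$
\zeta=-\frac{7}{15\sqrt L}(6,5)^T,\qquad \tilde x=\frac1{\sqrt2}(0,\epsilon_2,\epsilon_3)^T. \tag{19}
$$

At this detuning $\Gamma={\rm diag}(10/9,\,106/81)$ and $D^>+D^<=\frac{37}{21}\Gamma$. Equation (11) therefore gives

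$$
S_{123}=\left(\frac{10976}{135}+\frac{1220408}{10935}\right)\frac1L<\frac{193}{L}<\frac{193}{C}, \tag{20}
$$

where the last step uses $C<L$. As $L$ runs over $[200,\infty)$, $C$ takes every value from 84 upward. For example, $L=600$ gives $(C_1,C_2,C_3)\approx(133,221,340)$ and $S_{123}\approx0.32$. All three couplings are then weaker than in Ref. [8].

A small $S_{123}$ implies large entanglement across every cut. Let $E_j$ be the distillable entanglement between mode $j$ and the other two, and let $I_j$ be the coherent information from $j$ to them. The hashing inequality states that $E_j\ge I_j$ [21,22].

For $q=X_j/\sqrt2$ and $p=Y_j/\sqrt2$, the entropic uncertainty relation with quantum memory [23] states that

$$
h(q|{\rm rest})+h(p|{\rm rest})\ge\log_2 2\pi-I_j ,
$$

where $h(\cdot|{\rm rest})$ is the conditional differential entropy. Homodyne detection of the other two modes estimates $q$ or $p$ with error variances that sum to $S_{123}/(2x_j^2)\le S_{123}$. The left side is thus at most $\log_2(\pi eS_{123})$, and

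$$
E_j\ge\log_2\frac{2}{eS_{123}},\qquad j=1,2,3. \tag{21}
$$

**Result 2.** *For every $C\ge84$ there are stable couplings of the form (18) for which the outputs are genuinely entangled, $S_{123}<\min(1,\,193/C)$, and $E_j>\log_2(C/263)$ for all three fields.*

### C. Limit set by spontaneous emission

We now drop the level scheme, the dressed-state approximation and the linearization. Consider any finite collection of emitters with an arbitrary, possibly time-dependent, Hamiltonian. Let $l$ label an emitter together with one of its transitions, with lowering operator $\sigma_l$. We assume the following.

1. Each $\sigma_l$ decays at rate $\gamma_l$ into its own Markovian vacuum reservoir, with input field $b_l^{in}$.
2. The cavity modes couple to the emitters only through $i\sum_{l,j}g_{lj}a_j\sigma_l^\dagger+{\rm H.c.}$ They do not couple directly to one another.
3. Mode $j$ has detuning $\delta_j$, starts in vacuum, and leaks at rate $\kappa_j$ through its own port, whose input is vacuum.

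Define $C$ as the squared operator norm of the matrix with entries $2|g_{lj}|/\sqrt{\gamma_l\kappa_j}$. If each mode couples uniformly to one transition of $N$ identical atoms, this is the largest total cooperativity on a transition, as in Eq. (2).

The exact Heisenberg–Langevin equations [24] are

$$
\dot a_j=-(\kappa_j/2+i\delta_j)a_j-\sum_lg_{lj}^*\sigma_l+\sqrt{\kappa_j}\,a_j^{in},
$$

together with equations for the emitter operators $O$. The fields enter those equations only through the terms

$$
\sum_l\big([O,\sigma_l^\dagger]\,\mathcal E_l-\mathcal E_l^\dagger\,[O,\sigma_l]\big),\qquad
\mathcal E_l=\sum_jg_{lj}a_j+\sqrt{\gamma_l}\,b_l^{in}. \tag{22}
$$

A displacement of the cavity fields can therefore be hidden from the emitters by an opposite displacement of their reservoirs. This uses the familiar equivalence between coherent inputs and classical drives [25].

Fix an output mode $A=\sum_j\int_0^{t_f}F_j^*(t)\,a_j^{out}(t)\,dt$ with $\sum_j\|F_j\|^2=1$, where norms are taken in $L^2[0,t_f]$. Define the functions $\beta_j$, $\alpha_j$ and $\chi_l$ by

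$$
\begin{gathered}
\dot\beta_j=(\kappa_j/2-i\delta_j)\beta_j-\sqrt{\kappa_j}F_j,\qquad \beta_j(t_f)=0,\\
\alpha_j=\sqrt{\kappa_j}\beta_j-F_j,\qquad \chi_l=-\gamma_l^{-1/2}\sum_jg_{lj}\beta_j .
\end{gathered} \tag{23}
$$

Thus $\beta_j$ is the amplitude of an empty cavity with input $\alpha_j$ and output $F_j$. Since $d|\beta_j|^2/dt=|\alpha_j|^2-|F_j|^2$, we have

$$
|\beta_j(0)|^2+\|\alpha_j\|^2=\|F_j\|^2 .
$$

It follows that $\sqrt{\kappa_j}\|\beta_j\|\le\|\alpha_j\|+\|F_j\|\le2\|F_j\|$, and hence

$$
C_F\equiv\sum_l\|\chi_l\|^2\le\sum_l\Big(\sum_j\frac{2|g_{lj}|}{\sqrt{\gamma_l\kappa_j}}\|F_j\|\Big)^2\le C. \tag{24}
$$

Now introduce the input operator

$$
\mathcal B=\sum_j\Big[\beta_j^*(0)a_j(0)+\int_0^{t_f}\alpha_j^*a_j^{in}dt\Big]+\sum_l\int_0^{t_f}\chi_l^*b_l^{in}dt .
$$

It annihilates the initial state and satisfies $[\mathcal B,\mathcal B^\dagger]=1+C_F$. The unitary $\exp(\lambda\mathcal B^\dagger-\lambda^*\mathcal B)$ shifts $a_j(0)$, $a_j^{in}$ and $b_l^{in}$ by $\lambda\beta_j(0)$, $\lambda\alpha_j$ and $\lambda\chi_l$, respectively.

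The shifted equations of motion are solved by $a_j(t)+\lambda\beta_j(t)$ with all emitter operators unchanged, because every $\mathcal E_l$ is then unchanged. By uniqueness of the evolution, the unitary shifts $a_j^{out}$ by $\lambda F_j$. It therefore sends $A$ to $A+\lambda$ and fixes every output mode orthogonal to $A$. This means that $[A,\mathcal B^\dagger]=1$ and $[A,\mathcal B]=0$, while the orthogonal output modes commute with $\mathcal B$ and $\mathcal B^\dagger$.

If $C_F=0$, then $\chi_l=0$, and integrating the cavity equations against $\beta_j^*$ gives $A=\mathcal B$, a vacuum mode. Otherwise put

$$
v=\frac{\mathcal B}{\sqrt{1+C_F}},\qquad A'=\frac{\sqrt{1+C_F}\,A-v}{\sqrt{C_F}} .
$$

The commutators above show that $v$ and $A'$ are independent canonical modes, and that both commute with the orthogonal output modes. Moreover,

$$
A=\sqrt T\,A'+\sqrt{1-T}\,v,\qquad T=\frac{C_F}{1+C_F}\le\frac{C}{1+C}. \tag{25}
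$$

The mode $v$ is in vacuum, a pure state, so it is uncorrelated with all the other modes. Thus $A$ is the output of a pure-loss channel of transmissivity $T$, and each of its quadratures has variance at least $1-T$.

Each of the two combinations in $S_{123}$ is $\sqrt2$ times a quadrature of such a mode. In addition, the entanglement distillable through a pure-loss channel is at most $-\log_2(1-T)$ per use, even with two-way classical communication [22]. We conclude the following.

**Result 3.** *Under assumptions 1–3, every quadrature of every output mode has variance at least $1/(1+C)$. For one temporal mode in each of three beams,*

$$
S_{123}\ge\frac4{1+C},\qquad E_j\le\log_2(1+C). \tag{26}
$$

The bounds do not depend on $t_f$, so they include stationary narrowband outputs. Together with Result 2, they show that the dressed Λ scheme attains the optimal power of $C$. It also attains the optimal $E_j$ to within nine ebits for every $C\ge84$.

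The quadrature bound cannot be improved for general emitters. A parametrically driven oscillator in a fast cavity has escape efficiency $C/(1+C)$ and approaches the bound at threshold [18].

Three-level atoms can also come close to it. Take the driven cascade $|3\rangle\to|2\rangle\to|1\rangle$ of Ref. [3], with $a_1$ resonant on the upper transition and $a_2,a_3$ resonant on the lower one. For each $r>1$, Appendix D constructs a stable operating point in linear theory. In the limit of a much faster upper decay, it has

$$
C=\frac{(r+1)(r^2+1)}{r(r-1)},\qquad S_{123}=\frac{8r}{r^2-1}. \tag{27}
$$

Hence $CS_{123}\to8$ as $r\to\infty$, whereas Eq. (26) forbids any limit below 4.

## IV. Conclusion

We have solved the three-field dressed-atom scheme with its atomic noise included. At line center, genuine tripartite entanglement is decided by two explicit quadratic inequalities, which reduce to one threshold for $|\Delta|\le\Omega/2$. Unequal couplings give $S_{123}<193/C$ and $\log_2C+O(1)$ ebits across every cut. Spontaneous emission prevents any source built from independently decaying atoms from scaling better.

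Results 1 and 2 and Eq. (27) hold in the linear theory of large ensembles, and we have not estimated their finite-$N$ corrections. Result 3 needs no such approximation. The constant 193 has not been optimized. For three-level atoms in general, the best asymptotic value of $CS_{123}$ lies between 4 and 8, and its exact value remains open.

## Appendix A

This appendix derives the coefficients in Eq. (5) and the stability condition (7).

*Couplings.* Put $c_1=s(1-s)/2$, $c_2=s(1+s)/2$ and $c_3=c^2/2$. By Eq. (3), the resonant operators multiplying $ig_1a_1$, $ig_2a_2$ and $ig_3a_3$ in Eq. (1) are

$$
-c_3\sigma_{+0}+c_1\sigma_{0-},\qquad c_2\sigma_{0+}+c_3\sigma_{-0},\qquad c_1\sigma_{0+}-c_3\sigma_{-0}.
$$

Summed over the atoms, they equal $\sqrt{N/8}$ times $(m_1\cdot y)^\dagger$, $m_2\cdot y$ and $m_3\cdot y$, respectively.

*Damping.* Spontaneous emission acts on an atomic operator as

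$$
\dot O=\gamma\big(\sigma_{33}{\rm Tr}[(1-\sigma_{33})O]-\sigma_{33}O-O\sigma_{33}\big).
$$

Its resonant part gives

$$
\dot\sigma_{0+}=-\tfrac\gamma2(1+s^2)\sigma_{0+}-\tfrac\gamma2s^2c^2(\sigma_{0+}-\sigma_{-0}),
$$

and the same equation with $\sigma_{0+}$ and $\sigma_{-0}$ exchanged. The sum and difference decay at the rates $\Gamma_+$ and $\Gamma_-$.

*Noise.* The rate for $0\to\pm$ is $\gamma s^2(1+s^2)/2$, and the rate for $\pm\to0$ is $\gamma c^4/2$. Hence $\rho_{00}=c^4/Z$ and $\rho_{++}=\rho_{--}=s^2(1+s^2)/Z$, in agreement with Ref. [8]. Thus $\rho_{00}+\rho_{++}=P/Z$ and $\rho_{00}-\rho_{++}=W/Z$. The matrices $\Sigma^>_{ab}=\langle y_ay_b^\dagger\rangle$ and $\Sigma^<_{ab}=\langle y_b^\dagger y_a\rangle$ of the uncoupled atoms are then

$$
\Sigma^\gtrless=\frac1{2Z}\begin{pmatrix}P&\pm W\\ \pm W&P\end{pmatrix}.
$$

Equation (6) follows from $J=\Sigma^>-\Sigma^<$ and the Einstein relation $D^\gtrless=\Gamma\Sigma^\gtrless+\Sigma^\gtrless\Gamma^T$ [1].

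*Stability.* Eliminating $z$ from the homogeneous part of Eq. (5) gives

$$
\ddot y+(\tfrac\kappa2+\Gamma)\dot y+\tfrac\kappa2(\Gamma+JQ)y=0,\qquad
JQ=\frac WZ\begin{pmatrix}Q_{+-}&Q_{--}\\Q_{++}&Q_{+-}\end{pmatrix}. \tag{A1}
$$

Under condition (7), rescaling one component of $y$ makes $JQ$ symmetric and positive semidefinite, and leaves $\Gamma$ unchanged. Equation (A1) then describes an oscillator with positive definite damping and stiffness. So $y$ decays, and by Eq. (5) so does $z$.

For equal couplings, up to a common positive factor,

$$
Q_{++}=-(1+s)^2,\quad Q_{--}=-(1+s)^2(1-2s)^2,\quad Q_{+-}=(1+s)^2(1-2s)+2(1-s)^2(1+2s).
$$

These satisfy condition (7) when $|s|<1/2$.

## Appendix B

This appendix derives Eq. (15). For two-component vectors we write $a\times b=a_1b_2-a_2b_1$. Set $b=(1+2s,1)$ and

$$
\begin{array}{llll}
s_2=1+s,&\ell_2=1+2s,&n_2=(2s-1,\,1),&t_2=((1+2s)\Gamma_+,\,\Gamma_-),\\
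s_3=1-s,&\ell_3=1,&n_3=(1+2s,\,-1),&t_3=((1-2s)\Gamma_+,\,\Gamma_-).
\end{array}
$$

With $v_j=h_ju_j$, the first relation in Eq. (9) reads $\sum_jv_jm_j=\Gamma\zeta$. Take its cross product with $m_3$ for $k=2$, and with $m_2$ for $k=3$. Together with the second relation in Eq. (9), this gives

$$
\ell_k(1-s)v_1=2ss_kv_k-\tfrac12t_k\cdot\zeta,\qquad
v_k=h_kx_k+\frac WZh_k^2s_k\,n_k\cdot\zeta. \tag{B1}
$$

For $\ell_k\ne0$, the three numbers $(\zeta,x_k)$ are independent coordinates for $u$. Equation (12) becomes

$$
K=2\zeta^TD^>\zeta+\frac{4W}{Z}(1-s)\,v_1\,b\cdot\zeta , \tag{B2}
$$

which is affine in $x_k$. Completing the square, we obtain

$$
\frac Z2\min_{x_k}\Big[K+\frac{x_k^2}{\tau_k}\Big]=\zeta^TD\zeta-(b\cdot\zeta)(e_k\cdot\zeta), \tag{B3}
$$

where $D=ZD^>$ and

$$
e_k=\frac{Wt_k-2s\vartheta_kn_k}{\ell_k}+\frac{4s^2\tau_k\vartheta_k}{\ell_k^2}\,b .
$$

Write $\langle b,e\rangle=b^T({\rm adj}\,D)\,e$, where adj denotes the adjugate. On the vector $(1,-1-2s)$, which is orthogonal to $b$, the form (B3) equals

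$$
\langle b,b\rangle=P[\Gamma_++(1+2s)^2\Gamma_-]-2(1+2s)W\bar\Gamma=B .
$$

This is positive for $0<|s|<1$. For $s>0$, the last factor of $B$ in Eq. (16) is $(2-s)+5s^2(1-s)+3s^4+4s^5(1-s)$. For $s<0$, positivity follows from $5s^2+5|s|^3>4|s|^5+4s^6$.

The form (B3) thus has a positive direction. It takes a negative value exactly when its determinant is negative, that is, when

$$
\Phi_k\equiv\langle b,e_k\rangle+\tfrac14(b\times e_k)^2-\det D>0 .
$$

The ingredients are $\det D=P^2\Gamma_+\Gamma_--W^2\bar\Gamma^2$ and

$$
\begin{array}{ll}
\langle b,n_2\rangle=P[\Gamma_+-(1-4s^2)\Gamma_-]-4sW\bar\Gamma, & b\times n_2=2,\\
\langle b,n_3\rangle=P[(1+2s)^2\Gamma_--\Gamma_+], & b\times n_3=-2(1+2s),\\
\langle b,t_2\rangle=P\Gamma_+\Gamma_-[1+(1+2s)^2]-2(1+2s)W\bar\Gamma^2,\quad & b\times t_2=2(1+2s)s^2c^2,\\
\langle b,t_3\rangle=P\Gamma_+\Gamma_-(2-4s^2)-W\bar\Gamma(2\bar\Gamma+4s^3c^2), & b\times t_3=2s^2c^2+4s\bar\Gamma .
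\end{array}
$$

We collect powers of $\vartheta_k$ using the identities

$$
\begin{gathered}
\bar\Gamma^2-s^4c^4=\Gamma_+\Gamma_-,\qquad P-W=2s^2\Gamma_+,\\
P[\Gamma_+-(1-4s^2)\Gamma_-]+2Ws^2c^2=4s^2R,\\
\Gamma_+\Gamma_-(s^2\Gamma_+^2+PW)-W^2\bar\Gamma^2=s^2U .
\end{gathered}
$$

The outcome is $\ell_k^2\Phi_k=4s^2G_k$, with $G_k$ given by Eq. (15).

The remaining case is $k=2$ with $s=-1/2$, where $m_1=m_3$. Here $v_1$ can be varied at fixed $\zeta$ and $x_2$, so Eq. (B2) is unbounded below at fixed $x_2$. This agrees with $G_2=\vartheta_2^2+\tau_2B\vartheta_2>0$.

## Appendix C

This appendix verifies Eq. (19) and the stability of the couplings (18). At $s=1/3$ we have $W/Z=9/14$, $P/Z=37/42$ and

$$
m_1=-\tfrac29(3,5),\qquad m_2=\tfrac49(3,-1),\qquad m_3=\tfrac29(-3,5),
$$

$$
(h_1,h_2,h_3)=\sqrt L\left(\frac16,\ \frac{5(1-\epsilon_2)}{12\sqrt2},\ \frac{1-\epsilon_3}{2\sqrt2}\right).
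$$

Take $\zeta$ from Eq. (19) and put $u=x-\eta MJ^T\zeta$. Then

$$
\eta MJ^T\zeta=\tfrac12\Big(1,\tfrac{1-\epsilon_2}{\sqrt2},\tfrac{1-\epsilon_3}{\sqrt2}\Big)^T,\qquad
u=\tfrac12\Big(1,\tfrac{1+\epsilon_2}{\sqrt2},\tfrac{1+\epsilon_3}{\sqrt2}\Big)^T, \tag{C1}
$$

which gives the stated $\tilde x$. The remaining relation in Eq. (9) holds because

$$
\begin{aligned}
M^Tu&=\frac{\sqrt L}{108}\big[(-6,-10)+(1-\epsilon_2^2)(15,-5)+(1-\epsilon_3^2)(-9,15)\big]^T\\
&=-\frac1{\sqrt L}\Big(\frac{28}9,\frac{742}{243}\Big)^T=\Gamma\zeta .
\end{aligned}
$$

For $L\ge200$, the numbers $\lambda_k=(1-\epsilon_k)^2$ lie in $(1/4,1)$. The matrix $Q'=1458\,Q/L$ then satisfies

$$
Q'_{++}=18-225\lambda_2-81\lambda_3<0,\qquad Q'_{--}=50-25\lambda_2-225\lambda_3<0,
$$

$$
Q'_{+-}=30+75\lambda_2+135\lambda_3>0,\qquad \det Q'=-16200(\lambda_2+\lambda_3-2\lambda_2\lambda_3)<0 .
$$

Since $W=2/3>0$, condition (7) holds.

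## Appendix D

This appendix derives Eq. (27). Let the decay rates be $\gamma'$ for $3\to2$ and $1$ for $2\to1$. The drive is $i\Omega'(\sigma_{13}-\sigma_{31})$ with $\Omega'=r\sqrt{\gamma'}/2$. Each $C_j$ is defined with the decay rate of its own transition.

With $n=\rho_{22}$, the stationary state of the uncoupled atom has

$$
\rho_{33}=\frac n{\gamma'},\qquad \rho_{11}=\frac n{\gamma'}+\frac n{r^2},\qquad \rho_{13}=-\frac n{r\sqrt{\gamma'}} .
$$

For $y=N^{-1/2}\sum_{\rm atoms}(\sigma_{23},\sigma_{21})^T$, Eq. (5) holds with

$$
\Gamma=\begin{pmatrix}(\gamma'+1)/2&\Omega'\\-\Omega'&1/2\end{pmatrix},\qquad
\Sigma^>=\begin{pmatrix}n&0\\0&n\end{pmatrix},\qquad
\Sigma^<=\begin{pmatrix}\rho_{33}&\rho_{13}\\\rho_{13}&\rho_{11}\end{pmatrix}.
$$

The matrices $J$ and $D^\gtrless$ follow as in Appendix A. The rows of $M$ are $(\sqrt{\gamma'C_1/2},0)$ and $(0,\sqrt{C_k/2})$ for $k=2,3$.

Let $\Theta={\rm diag}(\gamma'^{-1/2},1)$. The output in Eq. (8) is unchanged by the replacements $\Gamma\to\Theta\Gamma\Theta$, $J\to\Theta J\Theta^{-1}$, $M\to M\Theta$ and $f\to\Theta f$. As $\gamma'\to\infty$, we have $n\to r^2/(1+r^2)$, and the rescaled matrices tend to

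$$
\Gamma=\frac12\begin{pmatrix}1&r\\-r&1\end{pmatrix},\quad
J=n\begin{pmatrix}1&0\\r^{-1}&1-r^{-2}\end{pmatrix},\quad
D^>+D^<=n\begin{pmatrix}1&0\\0&2+r^{-2}\end{pmatrix}.
$$

Choose

$$
C_1=\frac{(r+1)(r^2+1)}{r(r-1)},\qquad C_2=C_3=\frac{(\sqrt r-1)^2(r^2+1)}{2(r^2-1)} .
$$

Then $C_1>C_2+C_3$, so $C=C_1$. Take $\zeta=\xi(1,-1)^T$ with $\xi>0$ and $2n\xi^2=r/(r^2-1)$. Substitution reproduces Eq. (C1) with $\epsilon_2=\epsilon_3=r^{-1/2}$, and gives

$$
M^Tu=\tfrac\xi2(r+1,\,r-1)^T=\Gamma^T\zeta .
$$

So Eq. (9) holds, and Eq. (11) yields

$$
S_{123}=\frac2r+4n\xi^2(3+r^{-2})=\frac{8r}{r^2-1}.
$$

It remains to check stability. The limiting matrices satisfy

$$
4\det(\Gamma+JQ)=1+r^2-(\sqrt r-1)^2(1+nC_1)=\frac{2\,[\,r^2+r-\sqrt r\,(r-1)\,]}{\sqrt r+1}>0 .
$$

For large finite $\gamma'$, the original matrix $\Gamma+JQ$ therefore has positive determinant. Its trace, $\gamma'(1+nC_1)/2+O(1)$, is also positive. Both of its eigenvalues thus have positive real part.

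Now let $\kappa\to\infty$ at fixed $C_j$, which leaves Eq. (8) unchanged. Two characteristic roots of the differential equation in (A1) tend to the negatives of these eigenvalues, and the other two behave as $-\kappa/2$. The operating point is therefore stable for sufficiently large $\gamma'$ and $\kappa$.
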